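\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Df}{\mathcal{D}_f}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Cf}{\mathcal{C}_f^\infty}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lang}{\mathscr{L}}

\title{The language of smooth sequences over large mixed alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence over two positive integers $a<b$ is smooth if it can be run-length encoded indefinitely without leaving $\{a,b\}$. The Kolakoski sequences are the best known examples. When $a+b$ is odd, a smooth sequence was conjectured to contain every smooth word. This is open for all these Kolakoski sequences, and it was recently disproved for other smooth sequences over $\{1,8n\}$. We prove that the conjecture holds asymptotically as the letters grow. If one letter $m$ is not a multiple of $4$, then every smooth sequence contains, with bounded gaps, all smooth words of height at most $\log_2m-2$. This covers all lengths up to $b^{(1-o(1))\log_2m}$ as $m\to\infty$. Without the condition modulo $4$, all smooth words of height at most $\frac12\log_2b-2$ occur in every smooth sequence outside a set of dimension at most $2/3$. We do not settle the conjecture over any fixed alphabet.
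\end{abstract}

\section*{Introduction}

The lengths of the runs of the Oldenburger-Kolakoski sequence \cite{Oldenburger,Kolakoski}
$$\kappa = 22\ 11\ 2\ 1\ 22\ 1\ 22\ 11\ 2\ 11\ 22\dots$$
spell $\kappa$ again. This restricts the words that may occur in $\kappa$: they must be \emph{smooth}, which means that run-length encoding can be applied to them until nothing is left. Dekking \cite{Dekking81} conjectured that there is no other restriction. This would show that $\kappa$ is recurrent and that its language is closed under complement and reversal. It is also the reason why the number of smooth words has been studied, most recently by Cassaigne and Henry \cite{CH}.

The question makes sense over any alphabet $\{a,b\}$ of positive integers. It can be asked for the two fixed points $\kappa_{a,b}$ and $\kappa_{b,a}$ of run-length encoding, and for all \emph{smooth sequences}, which are those that can be encoded indefinitely. When $a+b$ is even, no smooth sequence contains all smooth words \cite{CH2}. When $a+b$ is odd, the alphabet is called \emph{mixed}. In that case Sing \cite{Sing} extended Dekking's conjecture to the fixed points, and Cassaigne and Henry \cite{CH,CH2} extended it to all smooth sequences.

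Mitchell, Walton and Whittaker \cite{MWW2} have just disproved the last conjecture over the alphabets $\{1,8n\}$. It is then natural to ask how much of it survives over other mixed alphabets, especially over large ones, where computation says little. The best general statement that we know of is that every smooth word of length $3$ occurs in every smooth sequence \cite[Lemma 2.3]{MWW2}.

We show that the conjecture becomes true as the letters grow. Words are measured by their \emph{height}, the number of encodings needed to erase them.
\begin{itemize}
\item Theorem \ref{Th1} applies when a letter $m$ is not a multiple of $4$, which is always the case for the odd letter. For all $h\le\log_2m-2$, every smooth word of height $3h+14$ contains every smooth word of height $h$.
\item Theorem \ref{Th2} applies to every mixed alphabet, including $\{1,8n\}$. Outside a set of dimension at most $2/3$, smooth sequences contain all smooth words of height at most $\frac12\log_2b-2$.
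\item Corollary \ref{lengths} deduces that the Kolakoski sequences have the conjectured factors, recurrence and symmetries up to length $b^{(1-o(1))\log_2m}$. Corollary \ref{gluing} solves the gluing problem of F\'edou and Fici \cite{FF} up to height $\frac12\log_2b-2$.
\end{itemize}

The proofs use the automaton that performs several run-length decodings at once, which goes back to Chv\'atal \cite{Chvatal}. Its connectivity was studied by Shen \cite{Shen2}, and \cite{MWW1} proves the related chain mixing property over $\{1,2\}$. Connectivity is not enough here, because a given smooth sequence has no reason to follow the connecting paths. We therefore use only paths that cannot be avoided, namely the runs. A long run, read from a suitable state, can set every second letter of that state at will. One decoding deletes the first letter of the state, so it exchanges even and odd positions. The key point is that the letters controlled by one run are exactly those that decide whether the next run starts from a suitable state.

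These results fall short of the conjecture in two ways. Over a fixed alphabet they concern finitely many words, and over $\{1,2\}$ they are empty. They also give no value for the frequencies of words.

\subsubsection*{Outline of the paper}

Section \ref{prelim} contains the definitions, the earlier results and our statements. Section \ref{primitives} relates the automaton to the height of smooth words, and Section \ref{active} describes what a run can do to a state. Theorems \ref{Th1} and \ref{Th2} are proved in Sections \ref{all} and \ref{almost}. The corollaries are proved in Section \ref{consequences}.

\section{Preliminaries}\label{prelim}

\subsection{Combinatorics on words}

Throughout, $\A=\{a,b\}$ is a mixed alphabet: $1\le a<b$ and $a+b$ is odd. We write $\A^n$ for the set of words of length $n$, $\A^*$ for the set of finite words and $\varepsilon$ for the empty word. The length of $u$ is $|u|$, and $u\sqsubset v$ means that $u$ is a factor of $v$. The \emph{complement} $\overline u$ is obtained by exchanging $a$ and $b$. Since letters are also numbers, we write $u^{[i]}$ for the concatenation of $i$ copies of $u$, and keep ordinary exponents for powers of numbers. A \emph{run} of a word is a maximal block of equal letters. The set of factors of a sequence $x=x_0x_1\dots$ is $\Lang(x)$.

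\subsection{Smooth sequences and smooth words}

We follow the terminology of \cite{CH,CH2}.

\begin{definition}
If all runs of $x\in\A^{\mathbb N}$ have length $a$ or $b$, the sequence of these lengths is the \emph{derivative} $\D(x)$. The sequence $x$ is \emph{smooth} if $\D^n(x)$ is defined for all $n$. Its \emph{trace} is then the sequence of first letters $(\D^n(x)_0)_{n\ge0}$.
\end{definition}

The trace is the usual parametrization of smooth sequences by $\A^{\mathbb N}$, see \cite{Dekking97}. The Kolakoski sequences $\kappa_{a,b}$ and $\kappa_{b,a}$ have constant traces. We give $\A^{\mathbb N}$ the uniform Bernoulli measure, and the metric in which a cylinder of length $n$ has diameter $2^{-n}$, so that $\A^{\mathbb N}$ has dimension $1$.

\begin{definition}
A finite word $u$ is \emph{derivable} if its first and last runs have length at most $b$ and its other runs have length $a$ or $b$. Its \emph{finite derivative} $\Df(u)$ is the list of its run lengths, modified at the ends: a first or last run contributes nothing if its length is at most $a$, and contributes the letter $b$ otherwise. We set $\Df(\varepsilon)=\varepsilon$.

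The word $u$ is \emph{smooth} if $\Df^n(u)$ is defined for all $n$. The set of smooth words is $\Cf$. The \emph{height} of a smooth word $u$ is the least $n$ such that $\Df^n(u)=\varepsilon$.
\end{definition}

The map $\Df$ shortens every nonempty word, so the height is at most the length. In the other direction, $|u|\le b|\Df(u)|+2a$ gives $|u|+2\le b(|\Df(u)|+2)$. Hence
\begin{equation}\label{maxlength}
\text{a smooth word of height at most $h$ has length less than $2b^h$.}
\end{equation}

Every factor of a smooth sequence is smooth, and every smooth word is a factor of some smooth sequence \cite{CH}. The conjecture discussed above is the following.

\begin{conjecture}[{\cite{Dekking81,Sing}, \cite[Conjectures 1.20 and 1.21]{CH2}}]\label{conj}
Over a mixed alphabet, each smooth word occurs in all long enough smooth words. In particular $\Lang(x)=\Cf$ for every smooth sequence $x$, including $\kappa_{a,b}$ and $\kappa_{b,a}$.
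\end{conjecture}

It says that the subshift of bi-infinite smooth sequences is minimal. Topological transitivity of this subshift is the weaker \emph{gluing} property: for all smooth words $u$ and $v$, some word $uwv$ is smooth. Gluing is open over $\{1,2\}$ \cite{FF}.

\begin{theorem}[{\cite[Theorems B and C]{MWW2}}]
Over $\{1,8n\}$, the subshift of bi-infinite smooth sequences has infinitely many minimal subshifts. It is topologically transitive when $n$ is odd.
\end{theorem}

\subsection{New results}

Our main result proves Conjecture \ref{conj} up to a height that tends to infinity with the letters.

\begin{theorem}\label{Th1}
Let $\A$ be a mixed alphabet, let $m\in\A$ be a letter that is not a multiple of $4$, and let $h\ge0$ be an integer such that $2^{h+2}\le m$. Then every smooth word of height at least $3h+14$ contains every smooth word of height at most $h$.

In particular, every smooth word of height at most $h$ occurs in every factor of length $2b^{3h+13}$ of every smooth sequence.
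\end{theorem}

\begin{remark}
Fix $h$, and suppose that some smooth sequence over $\A$ misses a smooth word of height at most $h$. Then the odd letter is less than $2^{h+2}$ and, apart from finitely many alphabets, the even letter is a multiple of $4$. This leaves at most $2^hB$ of the $\lfloor B^2/4\rfloor$ mixed alphabets with letters at most $B$.
\end{remark}

When a small odd letter is paired with a large multiple of $4$, as in $\{1,8n\}$, a similar conclusion holds for almost all sequences.

\begin{theorem}\label{Th2}
Let $\A$ be a mixed alphabet and let $h\ge1$ be an integer such that $4^{h+2}\le b$. Let $X_h$ be the set of traces of the smooth sequences that miss a smooth word of height at most $h$. Then the elements of $X_h$ have $\mathcal O(N^{2h+1}2^{2N/3})$ distinct prefixes of length $N$, where the constant depends on $\A$. In particular, $X_h$ has measure zero and Hausdorff dimension at most $2/3$.
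\end{theorem}

In terms of lengths, Theorem \ref{Th1} reads as follows.

\begin{corollary}\label{lengths}
Let $\A$ be a mixed alphabet with a letter $m\ge2^{10}$ that is not a multiple of $4$, and set
$$L:=\lfloor b/2\rfloor^{\lfloor\log_2m\rfloor-10}.$$
Let $x$ be a smooth sequence, for instance $\kappa_{a,b}$ or $\kappa_{b,a}$, and let $1\le n\le L$.

\textup{(i)} The factors of length $n$ of $x$ are exactly the smooth words of length $n$. In particular, they form a set that is closed under complement and reversal.

\textup{(ii)} Each of them occurs in every factor of $x$ of length $2b^{40}n^4$.
\end{corollary}

\begin{corollary}\label{gluing}
Over any mixed alphabet, if $u$ and $v$ are smooth words of height at most $\frac12\log_2b-2$, then there is a word $w$ such that $uwv$ is smooth.
\end{corollary}

\section{Iterated primitives}\label{primitives}

\subsection{States}

\begin{definition}
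For $c\in\A$ and $u=u_1\dots u_n\in\A^*$, we set
$$\Pm_c(u):=c^{[u_1]}\,\overline c^{\,[u_2]}\,c^{[u_3]}\cdots
\qquad\text{and}\qquad
c\cdot u:=\begin{cases}c&\text{if $n$ is even,}\\ \overline c&\text{if $n$ is odd.}\end{cases}$$
The complementary words $\Pm_a(u)$ and $\Pm_b(u)$ are the \emph{primitives} of $u$. We extend both operations from letters to words $t\in\A^*$ by setting $\Pm_\varepsilon(u):=u$, $\varepsilon\cdot u:=\varepsilon$ and
$$\Pm_{ct}(u):=\Pm_t(\Pm_c(u)),\qquad (ct)\cdot u:=(c\cdot u)\,(t\cdot\Pm_c(u)).$$
A word used in the role of $t$ is called a \emph{state}.
\end{definition}

The state $t$ lists the letters with which the successive primitives begin. The state $t\cdot u$ lists the letters with which they resume after $u$ has been read.

\begin{example}
Over $\{1,2\}$, we have $\Pm_2(12)=211$ and $\Pm_{21}(12)=\Pm_1(211)=1121$. Since $12$ has even length and $211$ has odd length, $(21)\cdot(12)=22$.
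\end{example}

\begin{lemma}\label{basic}
Let $s,t$ be states and let $u,v$ be words.

\textup{(i)} We have $\Pm_{st}(u)=\Pm_t(\Pm_s(u))$ and $(st)\cdot u=(s\cdot u)(t\cdot\Pm_s(u))$.

\textup{(ii)} We have $\Pm_t(uv)=\Pm_t(u)\,\Pm_{t\cdot u}(v)$ and $t\cdot(uv)=(t\cdot u)\cdot v$.

\textup{(iii)} For all $r\ge0$, the map $t\mapsto t\cdot u$ permutes $\A^r$, and it sends $s\A^r$ onto $(s\cdot u)\A^r$.
\end{lemma}
\begin{proof}
Part (i) follows from the definition by induction on $|s|$. Part (ii) is clear when $|t|\le1$. To pass from $t$ to $ct$, apply it to the state $t$ and the product $\Pm_c(uv)=\Pm_c(u)\Pm_{c\cdot u}(v)$. By (i), the $n$-th letter of $t\cdot u$ is $t_n$ or $\overline{t_n}$, and which case occurs depends only on $u$ and $t_1\dots t_{n-1}$. This gives (iii).
\end{proof}

We will often use the following consequence. If $v\sqsubset w$, then $\Pm_t(w)$ contains $\Pm_{t'}(v)$, where $t\mapsto t'$ permutes the states of each length.

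\subsection{Primitives and height}

The first lemma shows that, to find all smooth words, it suffices to read one word from all states. The idea is Dekking's \cite{Dekking81}, and a topological version is \cite[Proposition 2.8]{MWW2}. We call a word \emph{wide} if it has length at least $3$ and contains the letter $b$.

\begin{lemma}\label{wide}
Let $w$ be a product of two wide words. Every smooth word of height at most $h$ is a factor of $\Pm_t(w)$ for some $t\in\A^h$.
\end{lemma}
\begin{proof}
We show by induction on $h$ that, if $\Df^h(u)=\varepsilon$, then $\Pm_t(w)=yuz$ for some $t\in\A^h$ and some wide words $y,z$. For $h=0$ this is the assumption on $w$.

Suppose that $\Pm_t(w)=y\,\Df(u)\,z$ with $y,z$ wide. Each letter of this word produces one run of $\Pm_{tc}(w)$. The runs of $u$ other than the first and the last have the lengths recorded in $\Df(u)$. A first or last run of $u$ longer than $a$ fits in the run produced by the corresponding letter $b$ of $\Df(u)$. A first or last run of length at most $a$ fits in the run produced by the adjacent letter of $y$ or $z$. So for a suitable letter $c$ we have $\Pm_{tc}(w)=y'uz'$, where $y'$ is $\Pm_c(y)$ with at most $a$ letters removed from its end. The symmetric statement holds for $z'$.

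The word $y'$ contains the first two runs of $\Pm_c(y)$, so it contains $b$. Moreover $|y'|\ge(b+2a)-a\ge3$. Hence $y'$ is wide, and so is $z'$.
\end{proof}

The second lemma provides long runs, read from a state about which we know nothing. The parity argument in (i) also appears in \cite[Lemma 2.3]{MWW2}.

\begin{lemma}\label{seed}
Suppose that $b\ge4$ and let $k\ge0$.

\textup{(i)} Every smooth word of height at least $k+9$ contains $\Pm_t(bb)$ for some $t\in\A^k$.

\textup{(ii)} For each $c\in\A$, every smooth word of height at least $k+10$ contains $\Pm_t(c^{[b]})$ for some $t\in\A^k$.
\end{lemma}
\begin{proof}
Both primitives of $bb$ contain $a^{[b]}$ and $b^{[b]}$. So (ii) follows from (i), and the property of containing $bb$ passes from a word to its primitives.

We first check that $bb\sqsubset\Pm_s(b)$ for all $s\in\A^4$. The first primitive is $s_1^{[b]}$. If $s_1\ge2$, the second primitive contains $bb$. If $s_1=1$, then $b$ is even and the second primitive is an alternating word of length $b\ge4$, so it contains $1b1$. The third primitive then contains $1b^{[b]}1$ or $b1^{[b]}b$. In the latter word the two letters $b$ are at odd distance, so one of them produces $b^{[b]}$ in the fourth primitive.

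Now let $u$ have height at least $k+9$ and let $w:=\Df^{k+4}(u)$. The word $\Df(w)$ has height at least $4$, hence length at least $4$, so $w$ has at least four runs. Thus $b$ has an \emph{inner} occurrence in $w$, meaning one that uses neither the first nor the last letter. If a nonempty word $v$ has an inner occurrence in some $\Df(y)$, its letters are the lengths of consecutive runs of $y$ other than the first and the last. So a primitive of $v$ has an inner occurrence in $y$. By induction, $u$ contains $\Pm_{st}(b)$ for some $s\in\A^4$ and $t\in\A^k$. Since $bb\sqsubset\Pm_s(b)$, this proves (i).
\end{proof}

\section{Active states}\label{active}

In this section we fix a letter $m\in\A$ that is not a multiple of $4$, with no assumption on its size. We set $\delta:=1$ if $m$ is odd and $\delta:=2$ otherwise. We study the permutation $\pi(t):=t\cdot m$ of the states. By Lemma \ref{basic} (ii),
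\begin{equation}\label{run}
\Pm_t(m^{[n]})=\Pm_t(m)\,\Pm_{\pi(t)}(m)\cdots\Pm_{\pi^{n-1}(t)}(m).
\end{equation}

\subsection{Long orbits}

Let $o(t)$ be the length of the orbit of $t$ under $\pi$, and let $R(t):=\Pm_t(m^{[o(t)]})$. We call a word \emph{doubly odd} if each of the two letters occurs in it an odd number of times.

Shen \cite{Shen1} and MacAulay \cite{MacAulay} studied the orbits of this automaton, and in particular the longest ones, whose length doubles at every second level. The next lemma is the form of that phenomenon that we need.

\begin{lemma}\label{doubling}
\textup{(i)} If $|s|=\delta$, then $o(s)=2$ and $R(s)$ is doubly odd.

\textup{(ii)} Let $s$ be a state such that $R(s)$ is doubly odd. For all $c,d\in\A$ we have
$$\pi^{o(s)}(scd)=sc\overline d\qquad\text{and}\qquad o(scd)=2o(s).$$
Moreover, there is a letter $f(s)$ such that $R(scd)$ is doubly odd if and only if $c=f(s)$.
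\end{lemma}
\begin{proof}
(i) For a letter $c$ we have $\pi(c)=\overline c$, so $o(c)=2$ and $R(c)=c^{[m]}\overline c^{\,[m]}$. This word is doubly odd when $m$ is odd. It has even length, so $o(cd)=2$ and $R(cd)=\Pm_d(R(c))$ for all $d\in\A$. When $m\equiv2\pmod4$, each letter occurs $(a+b)m/2$ times in $R(cd)$, and this number is odd.

(ii) Set $w_c:=\Pm_c(R(s))$. The word $R(s)$ has even length. The length of $w_c$ is the sum of the letters of $R(s)$, which has the parity of $a+b$ and is therefore odd. Lemma \ref{basic} (i) gives
$$\pi^{o(s)}(scd)=s\,(c\cdot R(s))\,(d\cdot w_c)=sc\overline d.$$
Since $o(scd)$ is a multiple of $o(s)$, it equals $2o(s)$, and
$$R(scd)=\Pm_d(w_c)\,\Pm_{\overline d}(w_c).$$
The two factors are complementary. So each letter occurs $|\Pm_d(w_c)|=\Sigma_c$ times in $R(scd)$, where $\Sigma_c$ is the sum of the letters of $w_c$. The words $w_a$ and $w_b$ are also complementary, so $\Sigma_a+\Sigma_b=(a+b)|w_a|$ is odd. Hence exactly one of $\Sigma_a$ and $\Sigma_b$ is odd.
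\end{proof}

\begin{definition}
A state $s$ is \emph{active of rank $j$} if $|s|=\delta+2j$ and $R(s')$ is doubly odd for the prefixes $s'$ of $s$ of lengths $\delta,\delta+2,\dots,\delta+2j$.
\end{definition}

We will use three properties of active states.
\begin{itemize}
\item[(A1)] Every state of length $\delta$ is active of rank $0$. The active states of rank $j+1$ are the states $s\,f(s)\,d$, where $s$ is active of rank $j$ and $d\in\A$.
\item[(A2)] If $s$ is active of rank $j$ and $c,d\in\A$, then $\pi^{2^{j+1}}(scd)=sc\overline d$.
\item[(A3)] If $s$ is active, then so is $\pi(s)$.
\end{itemize}
Properties (A1) and (A2) follow from Lemma \ref{doubling}, which gives $o(s)=2^{j+1}$ in rank $j$. For (A3), note that $\pi$ commutes with taking prefixes, and that $R(\pi(t))$ is a cyclic shift of $R(t)$ by \eqref{run}. It will be essential that (A2) holds for both values of $c$.

\subsection{Steering a state}

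By (A1), being active is a condition on the letters at positions $\delta+1,\delta+3,\dots$. We now show that the letters at positions $\delta+2,\delta+4,\dots$ can be chosen by moving along the orbit.

\begin{lemma}\label{steer}
Let $s$ be active of rank $j$, let $c,d\in\A$ and let $g:\A^*\to\A$ be any map. There is an integer $0\le i<2^{j+2}$ such that $t:=\pi^i(scd)$ satisfies
$$t_n=g(t_1\dots t_{n-1})\qquad\text{for all } n\in\{1,\ \delta+2,\ \delta+4,\ \dots,\ \delta+2j+2\}.$$
\end{lemma}
\begin{proof}
The map $\pi$ changes the first letter of a state. Let $1\le k\le j+1$. By (A3), every state in the orbit of $scd$ begins with an active state of rank $k-1$. By (A2), the map $\pi^{2^k}$ fixes its first $\delta+2k-1$ letters and changes the next one. We can therefore meet the conditions from left to right, by applying or not applying each of $\pi,\pi^2,\pi^4,\dots,\pi^{2^{j+1}}$.
\end{proof}

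Deleting the first letter moves the positions that we can choose onto the positions that determine activity.

\begin{lemma}\label{shift}
Let $s$ be active of rank $j$ and let $c,d\in\A$. There are an integer $0\le i<2^{j+2}$ and an active state $s'$ of rank $j$ such that
$$\pi^i(scd)=m\,s'\,f(s').$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{steer} with a map $g$ such that $g(\varepsilon)=m$ and $g(my)=f(y)$ for every active state $y$. We obtain a state $mz$ with $|z|=\delta+2j+1$. The prefix of length $\delta$ of $z$ is active. If $k\le j$ and the prefix $y$ of length $\delta+2k$ of $z$ is active, then the next letter of $z$ is at position $\delta+2k+2$ in $mz$, so it equals $f(y)$. The result follows from (A1) by induction on $k$.
\end{proof}

\section{The language of all smooth sequences}\label{all}

In this section we prove Theorem \ref{Th1}. The main point is that a single run, read from an arbitrary state, produces all shorter states.

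\begin{proposition}\label{allstates}
Let $m\in\A$ be a letter that is not a multiple of $4$ and let $h\ge0$ satisfy $2^{h+2}\le m$. For every state $t$ of length $3h+2+\delta$, the word $\Pm_t(m^{[m]})$ contains $\Pm_s(m)$ for all $s\in\A^{h+2}$.
\end{proposition}
\begin{proof}
Let $\V$ be the set of states $s$, of any length, such that $\Pm_s(m)\sqsubset\Pm_t(m^{[m]})$. For every state $y$ we have $\Pm_{my}(m)=\Pm_y(m^{[m]})$. Hence $mt\in\V$, and \eqref{run} shows that $my\in\V$ implies $\pi^i(y)\in\V$ for all $0\le i<m$. With Lemma \ref{basic} (iii) and $2^{h+2}\le m$, we get
\begin{equation}\label{move}
m\,y\,\A^r\subseteq\V\quad\Longrightarrow\quad\pi^i(y)\,\A^r\subseteq\V\quad\text{for all }0\le i<2^{h+2}.
\end{equation}

\emph{Step 1: growing an active prefix.} We show that, for all $0\le j\le h$,
\begin{equation}\label{grow}
m\,s\,z\in\V\quad\text{for some active state $s$ of rank $j$ and some } z\in\A^{3(h-j)+2}.
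\end{equation}
For $j=0$ this holds with $sz=t$, by (A1). Suppose that it holds for some $j<h$, and let $cd$ be the first two letters of $z$. Lemma \ref{shift} gives $i<2^{j+2}$ and an active state $s'$ of rank $j$ such that
$$\pi^i(sz)=m\,s'\,f(s')\,e\,z',\qquad\text{where } e\in\A\text{ and }|z'|=|z|-3.$$
This state belongs to $\V$ by \eqref{move}. Whatever the letter $e$ is, $s'f(s')e$ is active of rank $j+1$. This proves \eqref{grow}.

\emph{Step 2: exchanging the active prefix for arbitrary letters.} We show by descending induction that, for all $0\le j\le h$,
\begin{equation}\label{shrink}
m\,s\,c\,d\,\A^{h-j}\subseteq\V\quad\text{for some active state $s$ of rank $j$ and some } c,d\in\A.
\end{equation}
For $j=h$ this is \eqref{grow}. Suppose that it holds for some $j\ge1$. The state $s$ is an active state of rank $j-1$ followed by two letters. So Lemma \ref{shift} gives $i<2^{j+1}$ and an active state $s'$ of rank $j-1$ such that $\pi^i(s)=ms'f(s')$. By (A3) and (A2), there are letters $c',d'$ such that
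$$\pi^i(scd)=m\,s'\,f(s')\,c'\,d'\qquad\text{and}\qquad\pi^{i+2^{j+1}}(scd)=m\,s'\,f(s')\,c'\,\overline{d'}.$$
Both exponents are less than $2^{h+2}$, so \eqref{move} gives $m\,s'f(s')\,c'\,\A^{h-j+1}\subseteq\V$. This is \eqref{shrink} for $j-1$.

\emph{Step 3: the last letters.} Consider \eqref{shrink} for $j=0$, and choose $i\in\{0,1\}$ such that $\pi^i(sc)$ begins with $m$. Write $\pi^i(sc)=my$, so that $|y|=\delta$. As in Step 2, the exponents $i$ and $i+2$ give $my\A^{h+1}\subseteq\V$. If $\delta=2$, one of $y$ and $\pi(y)$ begins with $m$, and we apply \eqref{move} once more. In both cases $me\A^{h+1}\subseteq\V$ for some letter $e$. Since $\pi(e)=\overline e$, a last use of \eqref{move} gives $\A^{h+2}\subseteq\V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
We have $b\ge m\ge4$. Let $u$ be a smooth word of height at least $3h+14$, and set $k:=3h+2+\delta$, so that $k+10\le3h+14$. By Lemma \ref{seed} (ii), $u$ contains $\Pm_t(m^{[b]})$ for some $t\in\A^k$, and hence its prefix $\Pm_t(m^{[m]})$. By Proposition \ref{allstates}, $u$ contains $\Pm_{bbs}(m)=\Pm_s(w)$ for all $s\in\A^h$, where $w:=\Pm_{bb}(m)$.

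The word $w$ consists of $m\ge4$ runs of length $b$, so it is a product of two wide words. By Lemma \ref{wide}, $u$ contains every smooth word of height at most $h$. The last assertion follows from \eqref{maxlength}.
\end{proof}

\begin{remark}
The essential use of the bound on $h$ is in \eqref{move}: a run must be long enough to go around an orbit of length $2^{h+2}$. To reach all heights over a fixed alphabet, one would need to control orbits that are longer than every run. We do not know how to do this.
\end{remark}

\section{The language of almost all smooth sequences}\label{almost}

In this section we prove Theorem \ref{Th2}, so we fix $h\ge1$ with $4^{h+2}\le b$. If $b$ is not a multiple of $4$, then $X_h$ is empty by Theorem \ref{Th1}. We therefore assume that $b$ is a multiple of $4$. Then $a$ is odd, and we use Section \ref{active} with $m=a$ and $\delta=1$.

The runs $a^{[a]}$ may now be too short, so we work with the runs $a^{[b]}$. We set
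$$Q(t):=\Pm_t(a^{[b]})\qquad\text{and}\qquad J:=2h+2,$$
so that $2^{J+2}\le b$. We call a word \emph{complete} if it contains every smooth word of height at most $h$.

It takes three primitives instead of one to go from a run $a^{[b]}$ to the next. This is fast enough to preserve the rank of an active prefix. The increases of the rank will come from the trace.

\subsection{Preserving the rank}

\begin{lemma}\label{three}
Let $\sigma=bcd$ with $c,d\in\A$. Then $a^{[b]}\sqsubset\Pm_\sigma(a)$, except possibly when $a=c=1$. In that case $\sigma$ is not active and $\Pm_{bc}(a)=a^{[b]}$.
\end{lemma}
\begin{proof}
We have $\Pm_b(a)=b^{[a]}$. If $a\ge3$ or $c=b$, then $\Pm_{bc}(a)$ contains $bb$, so $\Pm_\sigma(a)$ contains $a^{[b]}$. If $a=c=1$, then $\Pm_{bc}(a)=\Pm_1(b)=1^{[b]}$. Moreover $R(b)=b1$, and the letters of $\Pm_1(b1)=1^{[b]}b$ have the even sum $2b$. By the proof of Lemma \ref{doubling}, this means that $f(b)\ne1$.
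\end{proof}

\begin{lemma}\label{step}
Let $s$ be active of rank $j$, where $1\le j\le J$, and let $c,d\in\A$. There is an active state $s'$ of rank $j-1$ with the following property. For each $e\in\A$ and each $n\ge0$, there is a permutation $\varphi$ of $\A^n$ such that
$$Q(s'\,e\,\varphi(z))\sqsubset Q(scdz)\qquad\text{for all } z\in\A^n.$$
\end{lemma}
\begin{proof}
For each active state $\sigma$ of length $3$ that begins with $b$, Lemma \ref{three} lets us fix a word $u_\sigma$ such that $u_\sigma a^{[b]}$ is a prefix of $\Pm_\sigma(a)$. Then
\begin{equation}\label{transfer}
Q(y\cdot u_\sigma)\sqsubset\Pm_{\sigma y}(a)\qquad\text{for every state } y.
\end{equation}

We apply Lemma \ref{steer} to $s$, seen as an active state of rank $j-1$ followed by two letters. It lets us choose the letters at positions $1,3,\dots,2j+1$ of $\pi^i(s)$, each as a function of the previous letters, with $i<2^{j+1}$. Write $\pi^i(sc)=\sigma y$ with $|\sigma|=3$ and $|y|=2j-1$. We choose the first letter of $\sigma$ to be $b$. By (A3), $\sigma$ is active, so $u_\sigma$ is defined.

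The positions $5,7,\dots,2j+1$ are the even positions of $y$. Once the earlier letters are known, choosing a letter of $y$ amounts to choosing the letter of $y\cdot u_\sigma$ at the same position. We choose each even-position letter of $y\cdot u_\sigma$ to be the value of $f$ on the prefix before it. By (A1), $s':=y\cdot u_\sigma$ is then active of rank $j-1$.

By (A2) and (A3), the two exponents $i'\in\{i,i+2^{j+1}\}$ give $\pi^{i'}(scd)=\sigma yd'$ with both values of $d'$. Given $e$, take the one for which $(yd')\cdot u_\sigma=s'e$. Since $i'<2^{j+2}\le b$, formula \eqref{run} shows that $Q(scdz)$ contains $\Pm_{\sigma yd'z'}(a)$, where $\pi^{i'}(scdz)=\sigma yd'z'$. By \eqref{transfer}, it contains $Q(s'ez'')$, where $(yd'z')\cdot u_\sigma=s'ez''$. The maps $z\mapsto z'$ and $z'\mapsto z''$ are permutations by Lemma \ref{basic} (iii).
\end{proof}

\begin{lemma}\label{terminal}
If $s$ is active of rank $J$, then $Q(sz)$ is complete for every state $z$.
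\end{lemma}
\begin{proof}
Say that a pair $(j,n)$ is \emph{reached} if $Q(sz)$ contains $Q(s'z')$ for some active state $s'$ of rank $j$ and some $z'\in\A^n$. Let $1\le j\le J$ and suppose that $(j,n)$ is reached.
\begin{itemize}
\item If $n\ge3$, then $(j,n-3)$ is reached. This is Lemma \ref{step}, with $e$ given by $f$.
\item If $n=2$, then $(j-1,1)$ is reached, by the same lemma.
\item If $n=1$ and $j\ge2$, then $(j-1,3)$ is reached by the same state, and hence so is $(j-1,0)$.
\end{itemize}
Starting from $(J,|z|)$, we therefore reach $(j,0)$ for some $j$ with $2h\le j\le J$.

Now suppose that $Q(sz)$ contains $Q(t)$ for all $t\in y\A^r$, where $y$ is active of rank $k$ and $2\le k\le J$. View $y$ as an active state of rank $k-1$ followed by two letters, and apply Lemma \ref{step} with both values of $e$. We find that $Q(sz)$ contains $Q(t)$ for all $t\in y'\A^{r+1}$, where $y'$ is active of rank $k-2$.

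Starting from $k=j$ and $r=0$, we can do this $h$ times. So there is a nonempty state $y$ such that $Q(sz)$ contains $\Pm_t(Q(y))$ for all $t\in\A^h$. The word $Q(y)$ has at least $b\ge6$ runs, so it is a product of two wide words. Lemma \ref{wide} completes the proof.
\end{proof}

\subsection{Counting the exceptions}

\begin{proposition}\label{count}
The number of states $t\in\A^N$ such that $Q(t)$ is not complete is $\mathcal O(N^{2h+1}2^{2N/3})$.
\end{proposition}
\begin{proof}
For $0\le j\le J$, let $F_j(n)$ be the maximum, over the active states $s$ of rank $j$, of the number of $z\in\A^n$ such that $Q(sz)$ is not complete. The number to be estimated is at most $2F_0(N-1)$, and $F_J=0$ by Lemma \ref{terminal}.

Let $s$ be active of rank $j<J$ and let $n\ge3$. We count the words $cdz\in\A^n$ such that $Q(scdz)$ is not complete. If $c=f(s)$, then $scd$ is active of rank $j+1$, so this case contributes at most $2F_{j+1}(n-2)$. Now fix one of the two pairs $(c,d)$ with $c\ne f(s)$.

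If $j\ge1$, Lemma \ref{step} shows that $Q(scdz)$ contains $Q(s'f(s')\varphi(z))$. The word $s'f(s')$ followed by any letter is active of rank $j$. So the pair contributes at most $2F_j(n-3)$.

If $j=0$, choose $i\in\{0,1\}$ such that $\pi^i(scd)=bc'd'$ for some letters $c',d'$. Then $Q(scdz)$ contains $\Pm_{bc'd'z'}(a)$, where $z\mapsto z'$ permutes $\A^{n-2}$. If $a=c'=1$, this word is $Q(d'z')$ by Lemma \ref{three}, so the pair contributes at most $F_0(n-2)$. Otherwise it contains $Q(z'')$, where $z'\mapsto z''$ is again a permutation, so the pair contributes at most $2F_0(n-3)$.

In all cases,
$$F_j(n)\le2F_{j+1}(n-2)+\max\big(4F_j(n-3),\,2F_j(n-2)\big).$$
For $E_j(n):=2^{-2n/3}F_j(n)$, this gives
$$E_j(n)\le E_{j+1}(n-2)+\max\big(E_j(n-3),\,E_j(n-2)\big).$$
Hence $E_{J-1}$ is bounded, and $E_j(n)=\mathcal O(n^{J-1-j})$ by descending induction on $j$. The case $j=0$ is the result.
\end{proof}

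\begin{proof}[Proof of Theorem \ref{Th2}]
Let $x$ be a smooth sequence that misses a smooth word of height at most $h$. Let $\tau$ be its trace and set $t:=\tau_{N-1}\dots\tau_1\tau_0$. For every prefix $w$ of $\D^N(x)$, the word $\Pm_t(w)$ is a prefix of $x$.

By \eqref{maxlength} and Lemma \ref{seed} (ii) with $k=0$, the sequence $\D^N(x)$ has a prefix $ua^{[b]}$ with $|u|<2b^9$. Then $Q(t\cdot u)$ is a factor of $x$, so it is not complete. The number of possible words $u$ does not depend on $N$, and for each of them $t\mapsto t\cdot u$ permutes $\A^N$. By Proposition \ref{count}, there are $\mathcal O(N^{2h+1}2^{2N/3})$ possibilities for $t$. Thus $X_h$ is covered by that many cylinders of measure and diameter $2^{-N}$, which gives the last assertion.
\end{proof}

\section{Consequences}\label{consequences}

\subsection{The factors of the Kolakoski sequences}

\begin{proof}[Proof of Corollary \ref{lengths}]
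Set $\beta:=\lfloor b/2\rfloor$. If a word has $r$ disjoint occurrences of $bb$, then each of its primitives has $r$ disjoint occurrences of $b^{[b]}$, and hence $r\beta$ disjoint occurrences of $bb$. By Lemma \ref{seed} (i), a smooth word of height at least $k+9$ therefore has length at least $2\beta^k$.

Let $k\ge0$ be the least integer such that $\beta^k\ge n$. Then every smooth word of length $n$ has height at most $h:=k+8$. Since $n\le L$, we have $k\le\lfloor\log_2m\rfloor-10$, so $2^{h+2}\le m$. By Theorem \ref{Th1}, every smooth word of length $n$ occurs in every factor of $x$ of length $2b^{3k+37}$. This proves (i), because $\Cf$ is closed under complement and reversal.

Finally $\beta^{k-1}\le n$ and $b^3\le\beta^4$, so $b^{3k}\le b^3n^4$. This proves (ii).
\end{proof}

\subsection{Gluing smooth words}

\begin{proof}[Proof of Corollary \ref{gluing}]
Let $h$ be the larger of the heights of $u$ and $v$, so that $4^{h+2}\le b$. We may assume that $h\ge1$. It suffices to find a smooth sequence in which every smooth word of height at most $h$ occurs infinitely often. If $b$ is not a multiple of $4$, any smooth sequence will do, by Theorem \ref{Th1}.

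Otherwise, Lemma \ref{terminal} gives a state $s$ such that $Q(s)$ is complete. Let $x$ be any smooth sequence. By Lemma \ref{seed} (ii), there are infinitely many words $y$ such that $ya^{[b]}$ is a prefix of $x$. Infinitely many of them induce the same permutation $t\mapsto t\cdot y$ of $\A^{|s|}$. Let $t$ be the preimage of $s$ under this permutation. The words $\Pm_t(w)$, for $w$ a prefix of $x$, are prefixes of a single sequence whose $|s|$-th derivative is $x$. This sequence is smooth, and it contains $Q(s)$ infinitely often by Lemma \ref{basic} (ii).
\end{proof}

\end{document}
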